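\documentclass{llncs}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rem}{\mathrm{rem}}

\begin{document}

\title{The Complexity of Scheduling for Average Stretch and All Other Norms of Flow and Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that minimizing total stretch on one machine, $1 \mid r_j, pmtn \mid \sum_j (C_j-r_j)/p_j$, is NP-hard. This answers the main question left open by Moseley, Pruhs and Stein. Unless $\mathsf{FPT}=\mathsf{W[1]}$, the problem has neither a pseudo-polynomial algorithm nor an FPTAS. Yet it can be solved exactly in time $(nP)^{O(\log nP)}$, where $P$ is the largest processing time, so it is not strongly NP-hard unless NP has quasi-polynomial algorithms. We also show that the $k$-norms of flow and stretch are strongly NP-hard for every positive real $k\neq1$.
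\end{abstract}

\section{Introduction}

A server receives jobs over time and may interrupt one job to work on another. Job $j$ is released at time $r_j$, needs $p_j$ units of processing, and completes at time $C_j$. Its \emph{flow} is $C_j-r_j$, and its \emph{stretch} is $(C_j-r_j)/p_j$. Stretch suits clients who expect to wait in proportion to the size of their request. A schedule is usually judged by the $k$-norm of the flows or of the stretches. The choice $k=1$ gives the average, and larger $k$ gives more weight to the jobs that are served worst. We ask for which $k$ an optimal schedule can be computed efficiently.

\paragraph{Directly Related Previous Results:}
\begin{itemize}
\item Shortest Remaining Processing Time (SRPT) is optimal for the $1$-norm of flow, and both $\infty$-norms can be minimized in polynomial time.
\item Total weighted flow is strongly NP-hard~\cite{LLLR84}. The proof uses weights equal to processing times, whereas stretch has weights $1/p_j$.
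\item Moseley, Pruhs and Stein~\cite{MPS13} gave strong NP-hardness reductions for the $k$-norms of flow and stretch, for $k\in(0,1)$ and for integers $k\ge2$.
\end{itemize}
The paper~\cite{MPS13} left open the non-integral $k>1$ and, as its principal question, the $1$-norm of stretch. It also noted that the complexity of weighted flow was unknown when shorter jobs have larger weights. To our knowledge these questions have remained open.

\subsection{Our Results}

We answer all three questions; see Table~\ref{tab}. In running times, the input consists of $n$ jobs with integer data, and $P=\max_j p_j$.

\begin{theorem}\label{thm:np}
Deciding whether some schedule has total stretch at most a given bound is NP-complete.
\end{theorem}

Total stretch is weighted flow in which shorter jobs have larger weights, so that problem is NP-hard too. One would next hope for either strong NP-hardness or a pseudo-polynomial algorithm. Under standard assumptions, neither is possible.

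\begin{theorem}\label{thm:w1}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, total stretch has no pseudo-polynomial algorithm and no fully polynomial time approximation scheme (FPTAS). Under the Exponential Time Hypothesis (ETH), it cannot be minimized in time $(nP)^{o(\sqrt{\log nP/\log\log nP})}$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Total stretch can be minimized in time $(nP)^{O(\log nP)}$ plus a polynomial in the input length. Hence it is not strongly NP-hard unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log n)})$.
\end{theorem}

\begin{theorem}\label{thm:k}
Fix any real $k>0$ with $k\ne1$. Computing an optimal schedule for the $k$-norm of flow, or for the $k$-norm of stretch, is strongly NP-hard. Neither problem has an FPTAS unless $\mathsf{P}=\mathsf{NP}$.
\end{theorem}

\begin{table}
\caption{The complexity of each norm}\label{tab}
\centering
\begin{tabular}{|c|c|c|}\hline
 & Flow & Stretch\\ \hline
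\multicolumn{3}{|c|}{Previously Known}\\ \hline
$k=1$ & polynomial & open\\ \hline
$k\in(0,1)$, integers $k\ge2$ & strongly NP-hard & strongly NP-hard\\ \hline
$k=\infty$ & polynomial & polynomial\\ \hline\hline
\multicolumn{3}{|c|}{Our Results}\\ \hline
$k=1$ & & NP-hard; time $(nP)^{O(\log nP)}$\\ \hline
all real $k>0$, $k\ne1$ & strongly NP-hard & strongly NP-hard\\ \hline
\end{tabular}
\end{table}

The earlier reductions make larger jobs more valuable to finish. For total stretch this is impossible, so we give larger jobs a different advantage: they are released slightly earlier. Our main jobs have nearly equal sizes, and tiny jobs put a deadline on the $t$th completion for each $t$. The deadlines force one job from each of several groups to finish ahead of smaller jobs. The choices of these jobs then encode a system of subset sum equations.

This construction needs numbers that grow geometrically from group to group, and the algorithm shows that such growth is unavoidable. In a suitable optimal schedule, each job is overtaken by only $O(\log nP)$ larger jobs. This bounds the state of a dynamic program.

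Theorem~\ref{thm:k} follows the plan of~\cite{LLLR84,MPS13}: streams of tiny jobs cut time into bins, and the age of a job acts as its weight. We give one proof for all $k\ne1$ and both objectives. It avoids an assumption in the stretch proofs of~\cite{MPS13}, that the integers of a 3-Partition instance lie within $o(1)$ of each other, which read literally makes them all equal.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hard} proves Theorems~\ref{thm:np} and~\ref{thm:w1}, Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:k} proves Theorem~\ref{thm:k}.

\subsection{Other Related Results}

Total stretch has a polynomial time approximation scheme~\cite{BMR04,CK02}, as does weighted flow~\cite{ARW23}. Theorem~\ref{thm:w1} indicates that the schemes for stretch cannot be made fully polynomial. Constant-factor approximations are known for every fixed norm of weighted flow~\cite{ARW24}. Online, SRPT is $2$-competitive for total stretch~\cite{MRSG05}. Without preemption, total stretch was already known to be NP-hard~\cite{LSV08}.

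We borrow several general ideas. Encoding a choice by which of two similar jobs runs early is familiar from total tardiness~\cite{DL90}. Our reduction from Clique is modeled on Marx's grid tiling technique~\cite{Mar07}. Dynamic programs indexed by a time interval and a prefix of the jobs appear in Baptiste's work~\cite{Bap99}.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. The \emph{size} of job $j$ is $p_j$. The job is \emph{alive} at time $t$ if $r_j\le t<C_j$. As in~\cite{MPS13}, the $k$-norm objective is the sum of $k$th powers. Shifting time and scaling all data do not change which schedules are optimal, so our constructions use rational sizes and possibly negative release times.

Given a list of the jobs, the \emph{list schedule} always runs the first alive job on the list. Take any schedule and list the jobs in its order of completion. By the optimality of Earliest Deadline First (EDF), the resulting list schedule completes no job later. So some list schedule is optimal, and the problem in Theorem~\ref{thm:np} is in NP.

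We use the following known facts. Subset Sum is NP-complete and 3-Partition is strongly NP-complete~\cite{GJ79}. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no algorithm finds a $q$-clique in a $v$-vertex graph in time $f(q)v^{O(1)}$ for a computable $f$~\cite{DF95}. Under ETH, 3-coloring of $s$-vertex graphs cannot be decided in time $2^{o(s)}$~\cite{IPZ01}.

\section{NP-hardness for the 1-norm of Stretch}\label{sec:hard}

We pass through two intermediate problems.

\paragraph{Ordering.} There are $N$ items, and item $j$ has integers $x_j$ and $y_j$. We are also given integer deadlines $d_1,\dots,d_N$ and an integer $K$. For an order $\pi$ of the items, let
\[
X_t=\sum_{s\le t}x_{\pi(s)},\qquad Y_t=X_t+\min_{s\le t}y_{\pi(s)},\qquad \cost(\pi)=\sum_{t=1}^N(X_t+Y_t).
\]
The order is \emph{feasible} if $Y_t\le d_t$ for all $t$. The question is whether some feasible order has cost at most $K$.

\paragraph{Window Sum.} We are given nonempty sets of integers $D_1,\dots,D_m$, a width $w\in[m]$, a set $Q\subseteq\{w,\dots,m\}$ and an integer $b$. The question is whether there are $\xi_g\in D_g$ such that $W_g:=\xi_{g-w+1}+\dots+\xi_g$ equals $b$ for every $g\in Q$.

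\subsection{From Ordering to Stretch}

Let the integer $Z\ge10$ bound $N$ and the absolute value of every number in an Ordering instance. Then $|\cost(\pi)|\le3Z^3$ for all $\pi$. Set $\eta=Z^{-5}$, $\eps=Z^{-10}$ and $\tau_t=t+(t-1)\eta$.

\paragraph{The Reduction:}
\begin{itemize}
\item \textbf{Type 1 jobs:} For each item $j$, a job $j$ of size $1+\eps x_j$ is released at time $\eps y_j$.
\item \textbf{Type 2 jobs:} For each $t\in[N]$, a job of size $\eta$, called \emph{guard $t$}, is released at time $\tau_t+\eps d_t$.
\end{itemize}

Suppose that every guard runs on release and each job $\pi(t)$ completes at time $\tau_t+\eps Y_t$. The total stretch is then
\[
\Phi(\pi)=N+\sum_{t=1}^N\frac{\tau_t+\eps(Y_t-y_{\pi(t)})}{1+\eps x_{\pi(t)}}.
\]
Let $\Phi_0=N+\sum_t\tau_t-\eps\sum_j(y_j+(N+1)x_j)$. Note that $\Phi_0+\eps(K+1)\le Z^2$.

\begin{lemma}\label{lem:phi}
Every order $\pi$ satisfies $|\Phi(\pi)-\Phi_0-\eps\,\cost(\pi)|<\eps/4$.
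\end{lemma}
\begin{proof}
Let $G$ be the $t$th numerator and $x=x_{\pi(t)}$. Then $|G-t|\le2Z^{-4}$ and
\[
\frac{G}{1+\eps x}=G-\eps xG+\frac{\eps^2x^2G}{1+\eps x}.
\]
So the $t$th term is within $3\eps Z^{-3}$ of $G-\eps tx$. Sum over $t$ and use the identity $\sum_t t\,x_{\pi(t)}=(N+1)\sum_jx_j-\sum_tX_t$. The total error is at most $3\eps Z^{-2}$. \qed
\end{proof}

\begin{lemma}\label{lem:yes}
If some feasible order has cost at most $K$, then some schedule has total stretch at most $\Phi_0+\eps(K+1/4)$.
\end{lemma}
\begin{proof}
Let $\pi$ be such an order, and use the list $\pi(1)$, guard $1$, $\pi(2)$, guard $2$, and so on. The first $2t-1$ jobs on the list have total size $\tau_t+\eps X_t$. The earliest of them is a type 1 job released at time $\eps\min_{s\le t}y_{\pi(s)}$, and it cannot finish before $\pi(t)$ is released. So the machine works on these jobs without pause from that time until $\pi(t)$ completes. Hence $\pi(t)$ completes by $\tau_t+\eps Y_t$, which is no later than the release of guard $t$. By induction on $t$, every guard runs on release. The total stretch is at most $\Phi(\pi)$, and Lemma~\ref{lem:phi} applies. \qed
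\end{proof}

\begin{lemma}\label{lem:no}
If some schedule has total stretch less than $\Phi_0+\eps(K+3/4)$, then some feasible order has cost at most $K$.
\end{lemma}
\begin{proof}
Let $\pi$ be the order in which the type 1 jobs complete. Every guard has flow less than $1/2$, since otherwise its stretch alone exceeds $Z^2$. So guard $s$ completes before time $s+3/4$, while $\pi(t)$ completes after time $t-1/4$. Thus when $\pi(t)$ completes, the jobs $\pi(1),\dots,\pi(t)$ and the guards $1,\dots,t-1$ are all complete. None of them is released before $\eps\min_{s\le t}y_{\pi(s)}$, so
\[
C_{\pi(t)}\ge\tau_t+\eps Y_t.
\]
Every job therefore contributes at least what it contributes to $\Phi(\pi)$. By Lemma~\ref{lem:phi}, $\cost(\pi)<K+1$, and the total stretch exceeds $\Phi(\pi)$ by at most $4\eps Z^3$.

Suppose that $Y_t\ge d_t+1$ for some $t$. Of the job $\pi(t)$ and guard $t$, the later one completes no earlier than $\tau_t+\eps Y_t+\eta$. If it is $\pi(t)$, the excess over $\Phi(\pi)$ is at least $\eta/2=\eps Z^5/2$. If it is the guard, the excess is at least $\eps/\eta=\eps Z^5$. Both exceed $4\eps Z^3$, so $\pi$ is feasible. \qed
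\end{proof}

After multiplying by $Z^{10}$, we have $2N$ jobs with integer data of magnitude $O(Z^{11})$. The optimal values for yes-instances and no-instances are separated by a factor of at least $1+Z^{-12}/2$.

\subsection{From Window Sum to Ordering}

Insert the set $\{0\}$ after each $D_g$, and double $w$ and every element of $Q$. This does not change the answer, so we may assume that $D_g=\{0\}$ for all $g\in Q\cup\{m\}$. By repeating elements, list each $D_g$ with exactly $\nu\ge2$ entries. Let the integer $\Delta\ge1$ bound $|b|$ and the absolute values of the entries.

The items form groups $0,\dots,m$. Group $g\ge1$ has one item for each entry of $D_g$, and that entry is the item's \emph{value}. Group $0$ has $w(\nu-1)$ items of value $0$. Thus $N=m\nu+w(\nu-1)\le2m\nu$.

Let $t_g=(g-1)\nu+1$ for $g\in[m]$. An order is \emph{regular} if each position $t_g$ holds an item of group $g$, called its \emph{leader}, and the remaining items fill the remaining positions in nondecreasing order of group. All regular orders have the same group in each position. Counting positions gives two properties of regular orders.
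\begin{itemize}
\item[(R1)] The non-leaders of group $g\ge1$ come after position $t_{\min(g+1,m)}$.
\item[(R2)] For $w\le g\le m$, the first $g\nu$ positions hold exactly the groups $0,\dots,g-w$ and the leaders of groups $g-w+1,\dots,g$.
\end{itemize}

For $\xi\in D_g$, let $c_g(\xi)$ be the minimum of
\[
2\sum_{j\text{ in group }g}(\text{value of }j)\,(N+1-\text{position of }j)
\]
over regular orders in which the leader of group $g$ has value $\xi$. It is computed by sorting the non-leaders by value. Let $\kappa_g$ be the number of sums $W_{g'}$ with $g'\in Q$ that contain $\xi_g$. Put
\[
\rho_g(\xi)=-c_g(\xi)-\kappa_g\xi\quad(g\ge1),\qquad \rho_0(0)=0.
\]
Then $|\rho_g(\xi)|\le3\nu\Delta N$, and $\rho_g(0)=0$ whenever $D_g=\{0\}$.

\paragraph{The Reduction:} Set $M=17m^2$, $E=20\nu\Delta N^2$ and $u_g=\sum_{h=1}^gM^h$. An item of group $g$ with value $\xi$ has
\[
x=2Eu_g+\nu\xi,\qquad y=-3Eu_g+\rho_g(\xi).
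\]
For an order $\pi$, let $n_h(t)$ be the number of items among the first $t$ whose group is at least $h$. Write $[\cdot]$ for an indicator, and define
\[
\bar Y_t=\sum_{h=1}^mM^h\bigl(2n_h(t)-3[n_h(t)>0]\bigr),\qquad
\bar c=\sum_{t=1}^N\sum_{h=1}^mM^h\bigl(4n_h(t)-3[n_h(t)>0]\bigr).
\]
The terms $\nu\xi$ and $\rho_g(\xi)$ contribute at most $4\nu\Delta N$ in absolute value to $Y_t$, and at most $5\nu\Delta N$ to $X_t+Y_t$. Hence
\begin{equation}\label{eq:coarse}
|Y_t-E\bar Y_t|\le E/4,\qquad|\cost(\pi)-E\bar c|\le E/4.
\end{equation}
Let $n^*_h(t)$, $\bar Y^*_t$ and $\bar c^*$ be the values shared by all regular orders. Let $V_h$ be the total value of groups $0,\dots,h$. The deadlines and the cost bound are as follows.
\begin{itemize}
\item $d_{t_g}=E\bar Y^*_{t_g}+E/2$ for $g\in[m]$.
\item $d_{g\nu}=E\bar Y^*_{g\nu}+\nu(V_{g-w}+b)$ for $g\in Q$.
\item Every other deadline is $N(\max_j|x_j|+\max_j|y_j|)$, which all orders meet.
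\item $K=E\bar c^*-\nu|Q|b$.
\end{itemize}
The construction takes polynomial time, and we may take
\begin{equation}\label{eq:Z}
Z=m^{O(m)}(\nu\Delta)^{O(1)}.
\end{equation}

The analysis has three steps. Lemma~\ref{lem:reg} shows that regular orders encode the Window Sum instance. Lemma~\ref{lem:force} shows that the deadlines force high groups to appear early. Lemma~\ref{lem:irreg} shows that every irregular way of doing this costs too much.

\begin{lemma}\label{lem:reg}
Some feasible regular order has cost at most $K$ if and only if the Window Sum instance has a solution.
\end{lemma}
\begin{proof}
Take a regular order with leader values $\xi_1,\dots,\xi_m$. Since $E$ is large, the minimum $y$ in any prefix is attained in the highest group present. By (R1), for $g<m$ it is attained by the leader of group $g$ exactly for the $\nu$ prefixes with $t_g\le t<t_{g+1}$. For $t\ge t_m$ it is attained in group $m$, where $\rho_m=0$. Therefore
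\[
\cost(\pi)\ge E\bar c^*+\nu\sum_{g=1}^m\bigl(c_g(\xi_g)+\rho_g(\xi_g)\bigr)=E\bar c^*-\nu\sum_{g\in Q}W_g,
\]
with equality when the non-leaders of each group are sorted by value.

The deadlines $d_{t_g}$ are met, by~\eqref{eq:coarse}. For $g\in Q$, (R2) and $\rho_g=0$ give $Y_{g\nu}=E\bar Y^*_{g\nu}+\nu(V_{g-w}+W_g)$. So the order is feasible exactly when $W_g\le b$ for all $g\in Q$. Feasibility and cost at most $K$ can thus be achieved together exactly when $W_g=b$ for all $g\in Q$. \qed
\end{proof}

Let $a_h$ be the number of items in groups below $h$, and let $\ell_h(t)$ be the number of $g\ge h$ with $t_g\le t$. We claim that
\begin{equation}\label{eq:nstar}
n^*_h(t)=\max\{\ell_h(t),\,t-a_h\}.
\end{equation}
Both terms are lower bounds. If the first $t$ positions hold no non-leader of a group $\ge h$, the first term is attained. Otherwise, by (R1), they hold all items of the groups below $h$, and the second is attained.

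Every order has $n_h(t)\ge\max\{0,t-a_h\}$. Since $\ell_h(t)\le m$, it follows that
\begin{equation}\label{eq:deficit}
n_h(t)\ge n^*_h(t)-m.
\end{equation}

\begin{lemma}\label{lem:force}
For each $g\in[m]$, a feasible order has an item of some group $\ge g$ among its first $t_g$ positions.
\end{lemma}
\begin{proof}
Suppose not, and compare $\bar Y_{t_g}$ with $\bar Y^*_{t_g}$ term by term. The terms with $h>g$ vanish in both. The term $h=g$ is $0$ in the first and $-M^g$ in the second. For $h<g$ we have $n^*_h(t_g)\ge1$, so by~\eqref{eq:deficit} the term is smaller by at most $2mM^h$. Hence
\[
\bar Y_{t_g}-\bar Y^*_{t_g}\ge M^g-4mM^{g-1}\ge1.
\]
By~\eqref{eq:coarse}, $Y_{t_g}>d_{t_g}$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:irreg}
A feasible order that is not regular has cost greater than $K$.
\end{lemma}
\begin{proof}
Since $K\le E\bar c^*+E/4$, it suffices by~\eqref{eq:coarse} to show $\bar c\ge\bar c^*+1$. The function $4n-3[n>0]$ grows by at least $1$ and at most $4$ when $n$ grows by $1$.

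Call group $g\ge1$ \emph{punctual} if it has an item among the first $t_g$ positions. If all groups $\ge h$ are punctual, then~\eqref{eq:nstar} gives $n_h(t)\ge n^*_h(t)$ for all $t$. The numbers $n_h(t)$ determine the group in each position. So if every group is punctual, one of these inequalities is strict and we are done.

Otherwise let $g$ be the highest group that is not punctual. By Lemma~\ref{lem:force}, a higher group appears among the first $t_g$ positions. Thus $g<m$, and $n_{g+1}(t)\ge1>n^*_{g+1}(t)$ for the $\nu$ positions $t_g\le t<t_{g+1}$. The terms with $h>g$ therefore contribute at least $\nu M^{g+1}=17m^2\nu M^g$ to $\bar c-\bar c^*$. By~\eqref{eq:deficit}, the terms with $h\le g$ contribute at least $-4mN\cdot2M^g\ge-16m^2\nu M^g$. The sum is at least $1$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:np}.} Subset Sum is the case of Window Sum in which $w=m$, $Q=\{m\}$, and each $D_g$ consists of $0$ and one input number. Compose the two reductions, using the stretch bound $\Phi_0+\eps(K+1/2)$. \qed

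\subsection{Ruling Out Pseudo-polynomial Algorithms}

By~\eqref{eq:Z}, our numbers are exponential only in $m$. We now make $m$ small.

\begin{lemma}\label{lem:clique}
Finding a $q$-clique in a $v$-vertex graph reduces in polynomial time to Window Sum with $m=O(q^2)$ and $\nu,\Delta=O(qv^3)$.
\end{lemma}
\begin{proof}
Let the vertex set be $[v]$, assume that there is an edge, and let $\beta=v+1$. Arrange variables $\xi_{\ell,c}$ in rows $\ell=0,\dots,3q$ and columns $c=0,\dots,5q$, and order them row by row. Set $w=5q+1$ and $b=0$. For each $i\in[q]$, \emph{token $i$} occupies the cells $(\ell,2i+\ell)$. Every token visits each of the columns $2q+1,\dots,3q$.

Variables in column $0$ range over $\{-5q\beta^3,\dots,0\}$. For $c\ge1$, let $\beta_c=\beta$ if $c$ is odd and $\beta_c=\beta^2$ if $c$ is even. A variable in column $c$ takes the values $\alpha+\beta_c\gamma$, subject to the following.
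\begin{itemize}
\item $\gamma\in[v]$. We call $\gamma$ the label of the column.
\item If the cell has no token, then $\alpha=0$. Otherwise $\alpha\in[v]$, and we call $\alpha$ the label of the token.
\item If token $i$ is in column $2q+j$ with $j\in[q]$, then $\alpha=\gamma$ when $i=j$, and $\alpha$ is adjacent to $\gamma$ when $i\ne j$.
\end{itemize}
Let $Q$ consist of the cell $(0,5q)$ and all cells $(\ell,c)$ with $\ell\ge1$ such that $(\ell-1,c)$ has no token.

Moving the end of the window onto $(\ell,c)$ changes its sum by $\xi_{\ell,c}-\xi_{\ell-1,c}$. So the equations are equivalent to three conditions. First, row $0$ sums to zero. Second, whenever a token moves from $(\ell-1,c)$ to $(\ell,c+1)$,
\[
\xi_{\ell,c}+\xi_{\ell,c+1}=\xi_{\ell-1,c}+\xi_{\ell-1,c+1}.
\]
Third, $\xi_{\ell,c}=\xi_{\ell-1,c}$ for all columns $c$ not involved in such a move.

The base-$\beta$ digits of each side of the displayed equation are the labels of the token and the two columns. So the last two conditions say that column $0$ is constant and that every token and every other column keeps its label in all rows. In a solution, token $i$ then has the label of column $2q+i$, and the token labels form a $q$-clique.

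Conversely, given a clique, give its $i$th vertex to token $i$ and to column $2q+i$. Label the other columns arbitrarily, and choose column $0$ so that row $0$ sums to zero. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:w1}.} Lemma~\ref{lem:clique} and~\eqref{eq:Z} give $Z=2^{O(q^2\log q)}v^{O(1)}$. A pseudo-polynomial algorithm, or an FPTAS run with accuracy $Z^{-13}$, would decide Clique in time $Z^{O(1)}$. This implies $\mathsf{FPT}=\mathsf{W[1]}$.

For the ETH bound, take a 3-coloring instance with $s$ vertices, and split the vertices evenly into $q=\lceil(s/\log s)^{1/3}\rceil$ blocks. Create a vertex for each proper coloring of a block, and join compatible colorings of different blocks. The $q$-cliques are the proper 3-colorings, and $v=2^{O(s/q)}$. Since $q^2\log q=O(s/q)$, the scheduling instance has $\log nP=O(s/q)$. Also $\sqrt{(s/q)/\log(s/q)}=O(q)$. An algorithm with the stated running time would therefore decide 3-coloring in time $2^{o(s)}$. \qed

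\section{An Exact Algorithm for the 1-norm of Stretch}\label{sec:alg}

All list schedules keep the machine busy during the same maximal intervals, and these intervals can be treated separately. So we assume that the machine is busy exactly during $[0,T)$, where $T=\sum_jp_j\le nP$. Number the jobs so that $p_1\le\dots\le p_n$, and let $w_j=1/p_j$.

Among the optimal schedules, fix one that minimizes $\sum_j(n+1-j)C_j$, and call it $S$. By Section~\ref{sec:prelim}, we may assume that $S$ always runs the alive job with the earliest completion time. All its events occur at integer times. Let $s_j$ be the time at which $S$ starts job $j$, and let $\rem_j(t)$ be the remaining size of $j$ at time $t$.

\subsection{The Structure of an Optimal Schedule}

\begin{lemma}\label{lem:dom}
If jobs $u<j$ are alive at time $t$ and $\rem_u(t)\le\rem_j(t)$, then $C_u<C_j$. In particular, no job $u<j$ is alive at time $s_j$.
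\end{lemma}
\begin{proof}
Suppose that $C_j<C_u$. Reassign the time that the two jobs receive after $t$, first to $u$ and then to $j$. Now $u$ completes by $C_j$, and $j$ completes at $C_u$. The total stretch does not increase and the tie-breaking sum decreases, a contradiction. For the second claim, $\rem_u(s_j)\le p_j=\rem_j(s_j)$, so $S$ would prefer $u$ to $j$ at time $s_j$. \qed
\end{proof}

Say that $j$ \emph{overtakes} $u$ if $u<j$ and $r_u<C_j<C_u$. In that case Lemma~\ref{lem:dom} gives $s_j<r_u$ and $\rem_j(r_u)<p_u$. Moreover $u$ does not start before $C_j$.

\begin{lemma}\label{lem:over}
Every job is overtaken by at most $h:=\lfloor3\log_2P+2\log_2T\rfloor+2$ jobs.
\end{lemma}
\begin{proof}
Fix $u$ and let $a=r_u$. Sort the jobs that overtake $u$ by completion time, and let $A,B$ be consecutive ones, with $C_A<C_B$. Both start before $a$ and are alive at $a$. Since $B$ does not run while $A$ is alive, $B$ starts before $A$. By Lemma~\ref{lem:dom}, $A<B$. Also
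\[
q:=\rem_B(s_A)=\rem_B(a)<p_u\le p_A.
\]

Give $B$ the first $q$ units of time that $S$ spends on $A$. Then $B$ completes at some time $c<C_A$. There remain $p_A$ units that $S$ spends on $A$ or $B$, all within $[c,C_B)$.

\emph{Case 1: $c\le a$.} Give the remaining units to $A$, which then completes at $C_B$. By optimality, $w_A(C_B-C_A)\ge w_B(C_B-a)$. Hence
\[
p_B\ge2p_A\qquad\text{or}\qquad C_B-a\ge2(C_A-a).
\]

\emph{Case 2: $c>a$.} The remaining units all come after the release of $u$. Give the first $p_u$ of them to $u$. Give $A$ the rest, together with all the time that $S$ spends on $u$. Now $B$ completes before $C_A$, $u$ completes by $C_B$, and $A$ completes at $C_u$. By optimality,
\[
w_B(C_A-C_B)+w_u(C_B-C_u)+w_A(C_u-C_A)>0.
\]
Equivalently, $(w_A-w_B)(C_B-C_A)>(w_u-w_A)(C_u-C_B)$. Hence
\[
w_u-w_B>2(w_u-w_A)\qquad\text{or}\qquad C_u-C_A>2(C_u-C_B).
\]

The four quantities $p_j$, $C_j-a$, $w_u-w_j$ and $C_u-C_j$ are monotone along the sorted sequence. They lie in $[1,P]$, $[1,T]$, $\{0\}\cup[P^{-2},1]$ and $[1,T]$, respectively. So the four alternatives occur at most $\log_2P$, $\log_2T$, $1+2\log_2P$ and $\log_2T$ times. \qed
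\end{proof}

Next we find times at which the set of completed jobs has a short description. For integers $0\le t,s\le T$ and $0\le u\le n$, let
\[
\Gamma(t,u,s)=\{j<u:r_j<s\}\cup\{j>u:r_j<t\}.
\]
An integer time $s\in[0,T]$ is an \emph{$i$-cut} if no job $j\le i$ has $s_j<s<C_j$, and
\[
\{j\le i:C_j\le s\}=[i]\cap\Gamma(t,u,s)\quad\text{for some }t,u.
\]
Every $i$-cut is an $(i-1)$-cut. If no job $j\le i$ has $r_j<s<C_j$, then $s$ is an $i$-cut, with $t=s$ and $u=0$. So $0$ and $T$ are $i$-cuts. By Lemma~\ref{lem:dom}, so is the start time of any job $j>i$.

For $i$-cuts $a<b$, a \emph{guest} of $(i,a,b)$ is a job $j>i$ that runs during $[a,b)$.

\begin{lemma}\label{lem:cut}
If $a<b$ are consecutive $i$-cuts, then $(i,a,b)$ has at most $h+1$ guests.
\end{lemma}
\begin{proof}
No guest starts in $(a,b)$, so all guests are alive at time $a$. From then on they run one after another, in order of completion. Suppose that there are at least $h+2$. Then the first $h+1$ complete in $(a,b)$.

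Let $t$ be the completion time of the first guest. Since $t$ is not an $i$-cut, some job $u\le i$ has $r_u<t<C_u$. Take the highest-numbered such $u$. The first guest overtakes $u$, so $s:=s_u\ge t$. We check that $s$ is an $i$-cut, described by $\Gamma(t,u,s)$.
\begin{itemize}
\item A job $j<u$ is not alive at $s$. So it is complete if $r_j<s$, and unstarted otherwise.
\item Job $u$ has not been processed before $s$.
\item Let $u<j\le i$. If $r_j<t$, then $C_j\le t$ by the choice of $u$. If $r_j\ge t$, then $j$ does not start by time $s$, because $u$ is alive throughout $[t,s]$.
\end{itemize}
Hence $s\ge b$. But then the first $h+1$ guests all overtake $u$, contradicting Lemma~\ref{lem:over}. \qed
\end{proof}

\subsection{The Dynamic Program}

Let $\mathcal F$ be the family of sets $[i]\cap(\Gamma'\setminus\Gamma)$, where $0\le i\le n$ and $\Gamma,\Gamma'$ are sets of the form above. It has $(nT)^{O(1)}$ members. A \emph{piece} is a triple $(r,d,q)$ of integers in $[0,T]$, and it requests $q$ units of time within $[r,d)$.

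A \emph{state} $(J,a,b,L)$ consists of a set $J\in\mathcal F$, integers $0\le a<b\le T$, and a multiset $L$ of at most $h+2$ pieces. A \emph{solution} is a schedule within $[a,b)$ that completes the jobs of $J$, respecting their release times, and meets all requests in $L$. Let $D(J,a,b,L)$ be the least value offered by the following rules, or $\infty$ if none applies. A rule may refer only to valid states.
\begin{enumerate}
\item If $J=\emptyset$ and EDF can meet the requests within $[a,b)$, offer $0$.
\item For $j\in J$ and an integer $d\in(r_j,T]$, offer
\[
(d-r_j)/p_j+D(J\setminus\{j\},\,a,\,b,\,L\cup\{(r_j,d,p_j)\}).
\]
\item Choose an integer $s\in(a,b)$ and a partition $J=J_1\cup J_2$. Divide the amount $q$ of each piece into two nonnegative integers, and drop zero amounts, to get $L_1$ and $L_2$. Offer $D(J_1,a,s,L_1)+D(J_2,s,b,L_2)$.
\end{enumerate}
Rules 2 and 3 refer to states with smaller $|J|+b-a$, so the recursion is well founded. By induction, each finite value of $D$ comes with a solution in which the total stretch of $J$ is at most that value.

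For $i$-cuts $a<b$, let $\sigma(i,a,b)=(J,a,b,L)$, where $J=\{j\le i:a<C_j\le b\}$. Here $L$ has one piece $(r_j,C_j,q)$ for each guest $j$, with $q$ the time that $j$ receives during $[a,b)$. By the definition of a cut, $J\in\mathcal F$, and $S$ runs the jobs of $J$ entirely within $[a,b)$.

\begin{lemma}\label{lem:dp}
If $a<b$ are $i$-cuts and $(i,a,b)$ has at most $h+2$ guests, then $D(\sigma(i,a,b))$ is at most the total stretch of $J$ in $S$.
\end{lemma}
\begin{proof}
We use induction on $i+b-a$. If $J=\emptyset$, apply rule 1. If some $i$-cut $s$ lies in $(a,b)$, apply rule 3 with $\sigma(i,a,s)$ and $\sigma(i,s,b)$. Neither has more guests than $(i,a,b)$.

Otherwise there are at most $h+1$ guests, by Lemma~\ref{lem:cut}. If $i\notin J$, then $\sigma(i,a,b)=\sigma(i-1,a,b)$. If $i\in J$, apply rule 2 with $j=i$ and $d=C_i$. This pays the stretch of job $i$ in $S$ and leads to $\sigma(i-1,a,b)$, which has at most $h+2$ guests. \qed
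\end{proof}

\paragraph{Proof of Theorem~\ref{thm:alg}.} Lemma~\ref{lem:dp}, applied to $(n,0,T)$, shows that $D([n],0,T,\emptyset)$ is the optimum. The number of states and the number of choices per state are both $(nT)^{O(h)}=(nP)^{O(\log nP)}$. All values have the common denominator $\prod_jp_j$, so the arithmetic takes polynomial time per step. On instances with polynomially bounded numbers, the running time is $n^{O(\log n)}$. \qed

\section{Strong NP-hardness for the $k$-norms when $k\ne1$}\label{sec:k}

We treat both objectives as $\sum_j(C_j-r_j)^k/p_j^e$, with $e=0$ for flow and $e=k$ for stretch. Constants in asymptotic notation depend only on $k$.

A 3-Partition instance consists of positive integers $a_1,\dots,a_{3m}\le B$ with sum $Z:=mB$, polynomially bounded in $m$. It asks for a partition into $m$ triples, each of sum $B$. By scaling, we may assume that $B$ exceeds any given constant. Let $\sigma$ be the sign of $k-1$, and set
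\[
c=\lceil k\rceil+6,\qquad\theta=Z^{-c},\qquad\delta=\theta^2,\qquad\eta=\delta^{2c}.
\]
For $i\in[m]$, the $i$th \emph{open} interval is $[i,\,i+3\delta+\delta^2B)$. The rest of $[-1,m+1)$ is \emph{closed}. It divides exactly into slots of length $\eta$.

\paragraph{The Reduction:}
\begin{itemize}
\item \textbf{Type 1 jobs:} For each $j\in[3m]$, a job of size $\delta(1+\delta a_j)$ is released at time $-\sigma\theta a_j$.
\item \textbf{Type 2 jobs:} A job of size $\eta$ is released at the start of each closed slot.
\end{itemize}
There are polynomially many jobs, and multiplying by $1/\eta$ makes all data polynomially bounded integers.

Each type 2 job contributes at least $\eta^{k-e}$ to the objective. Subtract these minimum contributions, multiply by $\delta^e$, and call the result $\Psi$. A type 2 job with flow $F$ contributes at least $F^k-\eta^k\ge0$ to $\Psi$. Suppose that a type 1 job $j$ completes at time $i+z$, with $i\in[m+1]$ and $0\le z\le4\delta$. By Taylor's theorem, it contributes
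\begin{equation}\label{eq:taylor}
\frac{(i+z+\sigma\theta a_j)^k}{(1+\delta a_j)^e}=i^k+k\sigma\theta a_ji^{k-1}+O(\theta^2Z^{k+2}).
\end{equation}
Define
\begin{gather*}
\Psi^*=\sum_{i=1}^m\bigl(3i^k+k\sigma\theta Bi^{k-1}\bigr),\\
\lambda_i=(i+1)^k-i^k,\qquad\mu_i=k\sigma\bigl((i+1)^{k-1}-i^{k-1}\bigr),
\end{gather*}
and let $\gamma=\min_{i\in[m]}\min\{\lambda_i,\mu_i\}$. Since $k\ne1$, the mean value theorem gives $\gamma=\Omega(Z^{-2})$. In particular $\theta^2Z^{k+3}=o(\theta\gamma)$.

\begin{lemma}\label{lem:kyes}
If there is a 3-partition, then some schedule has $\Psi\le\Psi^*+\theta\gamma/4$.
\end{lemma}
\begin{proof}
Run each type 2 job on release, and run the $i$th triple in the $i$th open interval. Then sum~\eqref{eq:taylor} over the $3m\le Z$ type 1 jobs. \qed
\end{proof}

\begin{lemma}\label{lem:kno}
Any schedule with $\Psi\le\Psi^*+\theta\gamma/2$ yields a 3-partition.
\end{lemma}
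\begin{proof}
We first claim that, for $0\le i\le m$, type 1 jobs receive less than $i(3\delta+\delta^2B)+\delta^2$ units of time before time $i+1$. Otherwise at least $\delta^2/\eta$ type 2 jobs released before $i+1$ are unfinished at that time. At least $\delta^2/(2\eta)$ of them have flow at least $\delta^2/2$. Then $\Psi=\Omega(\delta^{2k+2}/\eta)=\Omega(Z^{20c})$, whereas $\Psi^*+\theta\gamma/2=O(Z^{k+1})$. This proves the claim.

Let $n_i$ be the number of type 1 jobs completed by time $i+1$, and let $S_i$ be the sum of their numbers $a_j$. The claim gives
\[
n_i+\delta S_i<3i+\delta(iB+1).
\]
So $n_i\le3i$, and $n_i=3i$ implies $S_i\le iB$. In particular $n_0=0$.

For a type 1 job $j$, let $i(j)$ be the least $i\in[m]$ with $C_j\le i+1$, or $m+1$ if there is none. Then $C_j\ge i(j)$, so~\eqref{eq:taylor} with $i=i(j)$ and $z=0$ bounds its contribution from below. Summation by parts gives
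\[
\Psi-\Psi^*\ge\sum_{i=1}^m(3i-n_i)\lambda_i+\theta\sum_{i=1}^m(iB-S_i)\mu_i-o(\theta\gamma).
\]
If some $n_i<3i$, the first sum is at least $\gamma$. The second term has absolute value $O(\theta Z^{k+2})=o(\gamma)$, so the hypothesis on $\Psi$ fails. Hence $n_i=3i$ for all $i$, and every term of the second sum is nonnegative. If some $S_i<iB$, then $\Psi-\Psi^*\ge(1-o(1))\theta\gamma$, and the hypothesis again fails. So $S_i=iB$ for all $i$, and the sets $\{j:i(j)=i\}$ form a 3-partition. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:k}.} The optimal value is $Z^{O(1)}$, and the gap between the two lemmas is $Z^{-O(1)}$. So if a 3-partition exists, one can be read from any schedule within a factor $1+Z^{-C}$ of optimal, for a suitable constant $C$. The reduction uses only finitely many integer constants that depend on $k$, so it applies to every real $k\ne1$. \qed

\medskip
For rational $k$, a rational threshold inside the gap can be computed in polynomial time. The decision versions are then strongly NP-hard as well.

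\section{Conclusion}

Among the $k$-norms of flow and stretch with $0<k<\infty$, only the $1$-norm of flow can be minimized in polynomial time, unless $\mathsf{P}=\mathsf{NP}$. All the others are strongly NP-hard except the $1$-norm of stretch. That problem is NP-hard in binary. In unary it is neither polynomial nor NP-hard, under the assumptions of Theorems~\ref{thm:w1} and~\ref{thm:alg}.

We have not determined the best exponent for total stretch. Our algorithm has exponent $O(\log nP)$, while ETH rules out exponent $o(\sqrt{\log nP/\log\log nP})$. Closing this gap remains open.

\begin{thebibliography}{MRSG05}

\bibitem[ARW23]{ARW23} A. Armbruster, L. Rohwedder, and A. Wiese. A PTAS for minimizing weighted flow time on a single machine. In {\em STOC}, 2023. arXiv:2208.03127.

\bibitem[ARW24]{ARW24} A. Armbruster, L. Rohwedder, and A. Wiese. Simpler constant factor approximation algorithms for weighted flow time -- now for any $p$-norm. In {\em SOSA}, 2024. arXiv:2308.06209.

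\bibitem[Bap99]{Bap99} P. Baptiste. Polynomial time algorithms for minimizing the weighted number of late jobs on a single machine with equal processing times. {\em Journal of Scheduling}, 2:245--252, 1999.

\bibitem[BMR04]{BMR04} M. Bender, S. Muthukrishnan, and R. Rajaraman. Approximation algorithms for average stretch scheduling. {\em Journal of Scheduling}, 7:195--222, 2004.

\bibitem[CK02]{CK02} C. Chekuri and S. Khanna. Approximation schemes for preemptive weighted flow time. In {\em STOC}, pages 297--305, 2002.

\bibitem[DF95]{DF95} R. Downey and M. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. {\em Theoretical Computer Science}, 141:109--131, 1995.

\bibitem[DL90]{DL90} J. Du and J. Y.-T. Leung. Minimizing total tardiness on one machine is NP-hard. {\em Mathematics of Operations Research}, 15:483--495, 1990.

\bibitem[GJ79]{GJ79} M. R. Garey and D. S. Johnson. {\em Computers and Intractability}. W. H. Freeman, 1979.

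\bibitem[IPZ01]{IPZ01} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? {\em Journal of Computer and System Sciences}, 63:512--530, 2001.

\bibitem[LLLR84]{LLLR84} J. Labetoulle, E. L. Lawler, J. K. Lenstra, and A. H. G. Rinnooy Kan. Preemptive scheduling of uniform machines subject to release dates. In {\em Progress in Combinatorial Optimization}, pages 245--261, 1984.

\bibitem[LSV08]{LSV08} A. Legrand, A. Su, and F. Vivien. Minimizing the stretch when scheduling flows of divisible requests. {\em Journal of Scheduling}, 11:381--404, 2008.

\bibitem[Mar07]{Mar07} D. Marx. On the optimality of planar and geometric approximation schemes. In {\em FOCS}, 2007.

\bibitem[MPS13]{MPS13} B. Moseley, K. Pruhs, and C. Stein. The complexity of scheduling for p-norms of flow and stretch. In {\em IPCO}, 2013. arXiv:1301.0793.

\bibitem[MRSG05]{MRSG05} S. Muthukrishnan, R. Rajaraman, A. Shaheen, and J. Gehrke. Online scheduling to minimize average stretch. {\em SIAM Journal on Computing}, 34(2):433--452, 2005.

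\end{thebibliography}

\end{document}
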